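\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diff}{Diff}
\newcommand{\ol}{\overline}
\renewcommand{\hat}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sm}{\setminus}
\newcommand{\id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Sublinear diffusion from shears]
{Irrotational diffeomorphisms of the torus with sublinear diffusion: a construction by shears}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Koropecki and Tal: the two-torus has a smooth area-preserving Bernoulli diffeomorphism with rotation set $\{(0,0)\}$ for which almost every lifted orbit visits all the squares of the integer grid. The unbounded invariant disk that carries the dynamics is obtained, along with an area-preserving parametrization, from an explicit product of shears.
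\end{abstract}

\maketitle

\section{Introduction}

Let $\pr\colon\R^2\to\T^2=\R^2/\Z^2$ be the covering projection, and let $\hat f\colon\R^2\to\R^2$ lift a homeomorphism $f$ of $\T^2$ homotopic to the identity. Following Misiurewicz and Ziemian \cite{m-z}, the \emph{rotation set} $\rho(\hat f)$ consists of the limits
$$\lim_{k\to\infty}\frac{\hat f^{n_k}(z_k)-z_k}{n_k},\qquad z_k\in\R^2,\quad n_k\to\infty.$$
One calls $f$ \emph{irrotational} when it has a lift with $\rho(\hat f)=\{(0,0)\}$. The orbits of this lift travel at sublinear speed. On the circle the corresponding hypothesis makes all lifted orbits bounded, but Koropecki and Tal \cite{kt} showed that on the torus almost every orbit may explore the whole plane.

To state their result, we say that a set $X\subset\R^2$ \emph{accumulates at infinity in the direction} of a unit vector $\theta$ if it contains a sequence $(x_k)_{k\geq0}$ with $\norm{x_k}\to\infty$ and $(x_k-x_0)/\norm{x_k-x_0}\to\theta$.

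\begin{theorem}[Koropecki and Tal]\label{th:example}
Some area-preserving $C^\infty$ diffeomorphism $f$ of $\T^2$, homotopic to the identity, has a lift $\hat f$ with the following properties:
\begin{itemize}
\item $\rho(\hat f)=\{(0,0)\}$;
\item with respect to Lebesgue measure, $f$ is metrically isomorphic to a Bernoulli shift, and hence ergodic;
\item for Lebesgue almost every $z\in\R^2$, both the forward and the backward $\hat f$-orbit of $z$ meet all the squares $[0,1]^2+v$, $v\in\Z^2$, and accumulate at infinity in all directions.
\end{itemize}
\end{theorem}

The purpose of this article is to simplify the proof. We keep the plan of \cite{kt}, which is to place Katok's Bernoulli map of the disk \cite{katok} inside an open disk of full measure in $\T^2$ whose lift meets every square. In \cite{kt} this open disk is grown recursively, in a way related to a curve of Anosov \cite{anosov}: at each stage an arc is drawn, rerouted around the translates of the previous stage, thickened and filled in. The disk is then given full measure by the Oxtoby--Ulam theorem \cite{oxtoby-ulam}, parametrized by the Riemann mapping theorem, and reparametrized so as to preserve area by the Greene--Shiohama theorem \cite{greene-shiohama}. We replace these four steps by a formula for the final parametrization.

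\begin{theorem}\label{th:disk}
There is a $C^\infty$ diffeomorphism $\Phi$ from the open unit disk $\D$ onto an open set $\hat U\subset\R^2$ such that
\begin{enumerate}
\item $\det D\Phi=1/\pi$ everywhere;
\item $\pr$ is injective on $\hat U$;
\item $\hat U$ meets $(0,1)^2+v$ for each $v\in\Z^2$.
\end{enumerate}
In particular, $\hat U$ has area $1$ and $U=\pr(\hat U)$ has full measure in $\T^2$.
\end{theorem}

The idea is to begin with the open unit square, which already projects injectively onto a set of full measure. Two shears, supported in thin strips near the grid lines, move a point close to a corner by any integer vector we like. We do this for every integer vector, with disjoint strips that approach the grid lines. Injectivity and area need no repair, since shears respect both.

The rotation set is also found more directly. In \cite{kt} one uses its convexity and the realization of its extremal points by recurrent orbits; here the triangle inequality suffices. Apart from calculus and the ergodic theorem, we rely only on Katok's theorem on the unit disk (Theorem~\ref{th:katok} below). As in \cite{kt}, it is quoted without proof and supplies the Bernoulli property. The gluing step is also due to Katok, and we include a full proof of it.

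Let us mention some related work. Infinite compositions of area-preserving maps are familiar from the method of Anosov and Katok \cite{anosov-katok}, within which shears have been used to spread sets over the universal covering of the torus \cite{kocsard-koropecki, einabadi}. Guih\'eneuf and Militon \cite[\S7.2]{guiheneuf-militon} carried the example of \cite{kt} over to surfaces of higher genus. Invariant disks whose lifts meet every fundamental domain also appear in the work of Addas-Zanata and Koropecki on generic diffeomorphisms \cite{az-k}. Finally, the confinement of the dynamics to a disk is not an accident of the method: by \cite{irrotational}, the fixed point set of any map as in Theorem~\ref{th:example} contains the complement of a disjoint union of open disks.

\section{Notations}

We put $Q=(0,1)^2$ and write $\norm{\cdot}$ for the Euclidean norm and $\abs{\cdot}$ for the maximum norm. If $u$ is a smooth map from an open subset of $\R^2$ to $\R^2$, then $j^nu(z)$ denotes the list of its partial derivatives $\partial^\alpha u(z)$ of orders $0,\dots,n$. Such lists form a finite-dimensional space $J_n$, and $\xi_0\in\R^2$ stands for the entry of order zero of $\xi\in J_n$.

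\section{Theorem \ref{th:disk}: the unbounded disk as a product of shears}

\begin{proof}[Proof of Theorem \ref{th:disk}]
Enumerate $\Z^2$ as $v_n=(a_n,b_n)$, $n\geq1$. For each $n$, take a point $t_n$ in the interval $I_n=(\frac1{n+1},\frac1n)$ and a $1$-periodic $C^\infty$ function $\phi_n\colon\R\to\R$ which vanishes outside $I_n+\Z$ and satisfies $\phi_n(t_n)=1$. Define
$$A_n(x,y)=(x+a_n\phi_n(y),\,y),\qquad B_n(x,y)=(x,\,y+b_n\phi_n(x)),$$
$$h_n=B_n\circ A_n,\qquad H_n=h_1\circ h_2\circ\cdots\circ h_n.$$
All these maps are diffeomorphisms of $\R^2$ with Jacobian determinant $1$, and they commute with integer translations. Note that $h_m$ fixes $(x,y)$ whenever $\phi_m(x)=\phi_m(y)=0$.

The open squares $Q_n=(\frac1{n+1},1)^2$ increase to $Q$, and $h_m$ is the identity on $Q_n$ for $m>n$. Hence there is a well-defined smooth map $H\colon Q\to\R^2$ given by
$$H=H_n\quad\text{on }Q_n,$$
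and $\det DH=1$. Suppose that $H(p)=H(q)+v$ with $p,q\in Q$ and $v\in\Z^2$. For large $n$ this reads $H_n(p)=H_n(q+v)$, so $p=q+v$, which forces $v=(0,0)$ and $p=q$. Thus $H$ is a diffeomorphism onto an open set $\hat U$ on which $\pr$ is injective. This gives (2).

Next consider the point $p_n=(t_n,t_n)\in Q_n$. Since $\phi_n$ equals $1$ on $t_n+\Z$, we have $h_n(p_n)=p_n+v_n$. For $m\neq n$ we have $\phi_m(t_n)=0$, so $h_m$ fixes $p_n+v_n$. Therefore
$$H(p_n)=H_n(p_n)=p_n+v_n\in Q+v_n,$$
which gives (3).

To pass from the square to the disk, we use the standard triangular map (the Knothe map \cite{knothe})
$$\Psi(x,y)=\left(\frac2\pi\int_{-1}^x\sqrt{1-t^2}\,dt,\ \ \frac12+\frac{y}{2\sqrt{1-x^2}}\right).$$
It sends the vertical chords of $\D$ affinely onto the vertical segments of $Q$, and it is a diffeomorphism $\D\to Q$ with $\det D\Psi=1/\pi$. So $\Phi=H\circ\Psi$ satisfies (1) as well.
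\end{proof}

\section{Construction of the example: Theorem \ref{th:example}}

We recall the terminology of \cite{katok}. A sequence $\rho=(\rho_n)_{n\geq0}$ of continuous functions on $\ol\D$ is \emph{admissible} if all of them are positive on $\D$. A $C^\infty$ diffeomorphism $g$ of $\ol\D$ belongs to $\diff^\infty_\rho(\ol\D)$ if for each $n$ there is a compact set $L_n\subset\D$ such that
\begin{equation}\label{eq:flat}
\abs{j^n(g-\id)(w)}\leq\rho_n(w)\qquad\text{for all }w\in\D\sm L_n.
\end{equation}

\begin{theorem}[Katok {\cite[Theorem A]{katok}}]\label{th:katok}
If $\rho$ is admissible, then $\diff^\infty_\rho(\ol\D)$ contains a diffeomorphism which preserves normalized Lebesgue measure and is metrically isomorphic to a Bernoulli shift with respect to it.
\end{theorem}

Fix $\Phi$, $\hat U$ and $U$ as in Theorem~\ref{th:disk}, and let $W=\hat U+\Z^2$. This set is the disjoint union of the open sets $\hat U+v$, $v\in\Z^2$, so it is not the whole plane. To a diffeomorphism $g$ of $\ol\D$ we associate the bijection $\hat f$ of $\R^2$ defined by
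\begin{equation}\label{eq:f}
\begin{cases}
\hat f(\Phi(w)+v)=\Phi(g(w))+v&\text{for }w\in\D,\ v\in\Z^2,\\
\hat f(z)=z&\text{for }z\notin W.
\end{cases}
\end{equation}
Its displacement $u=\hat f-\id$ is $\Z^2$-periodic and smooth on $W$. The next statement is the form of \cite[Proposition 1.1]{katok} that we need.

\begin{proposition}\label{pro:glue}
There is an admissible sequence $\rho$ such that $\hat f$ is a $C^\infty$ diffeomorphism whenever $g\in\diff^\infty_\rho(\ol\D)$.
\end{proposition}

\begin{proof}
Let $d(z)=\inf\{\norm{z-z'}:z'\notin W\}$. By the chain rule,
$$j^nu(\Phi(w))=P_n\big(w,\,j^n(g-\id)(w)\big)\qquad(w\in\D),$$
where $P_n$ does not depend on $g$ and is continuous on the open set $\Omega_n=\{(w,\xi)\in\D\times J_n: w+\xi_0\in\D\}$. Taking $g=\id$ shows that $P_n(w,0)=0$. Hence
$$O_n=\{(w,\xi)\in\Omega_n:\abs{P_n(w,\xi)}<d(\Phi(w))^2\}$$
is an open subset of $\R^2\times J_n$ containing $\D\times\{0\}$. Let $\rho_n(w)$ be half the distance, in the maximum norm, from $(w,0)$ to the complement of $O_n$. The sequence $\rho$ is admissible, and $(w,\xi)\in O_n$ whenever $w\in\D$ and $\abs{\xi}\leq\rho_n(w)$.

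If $g\in\diff^\infty_\rho(\ol\D)$, then \eqref{eq:flat} and periodicity give $\abs{j^nu}\leq d^2$ at all points of $W$ outside $\Phi(L_n)+\Z^2$. The latter set is closed in $\R^2$ and contained in $W$. For a multi-index $\alpha$, let $u_\alpha$ be equal to $\partial^\alpha u$ on $W$ and to $0$ elsewhere. For each $z'\notin W$ we obtain
$$\abs{u_\alpha(z)}\leq d(z)^2\leq\norm{z-z'}^2\qquad\text{for all $z$ near $z'$},$$
so $u_\alpha$ is differentiable at $z'$ with derivative zero. Thus every $u_\alpha$ is differentiable on $\R^2$, with partial derivatives $u_{\alpha+(1,0)}$ and $u_{\alpha+(0,1)}$. It follows that $u$ is $C^\infty$ and that $D\hat f$ is the identity outside $W$. On $W$ the derivative is invertible by \eqref{eq:f}, so the bijection $\hat f$ is a diffeomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{th:example}}

Take $\rho$ from Proposition~\ref{pro:glue}, take a Bernoulli map $g\in\diff^\infty_\rho(\ol\D)$ from Theorem~\ref{th:katok}, and define $\hat f$ by \eqref{eq:f}. Since $\hat f$ commutes with integer translations, it lifts a $C^\infty$ diffeomorphism $f$ of $\T^2$ homotopic to the identity. The diffeomorphism $\pr\circ\Phi\colon\D\to U$ conjugates $g$ to $f|_U$ and carries normalized Lebesgue measure on $\D$ to Lebesgue measure on $\T^2$. So $f$ preserves area and is Bernoulli.

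In the same way, $\hat f|_{\hat U}$ and its inverse are ergodic for Lebesgue measure on $\hat U$. The sets $\hat U\cap(Q+v)$, $v\in\Z^2$, are open and nonempty, so by the ergodic theorem the forward and backward orbits of almost every point of $\hat U$ meet all of them. Translating by $\Z^2$, we see that both half-orbits meet every square $Q+v$ for almost every point of $W$, and hence of $\R^2$. Given a unit vector $\theta$, such a half-orbit contains points $x_k$ with $\norm{x_k-k\theta}\leq\sqrt2$ for all $k\geq0$, so it accumulates at infinity in the direction $\theta$.

Finally we compute the rotation set. Given $\epsilon>0$, let
$$K=\{z\in\hat U:\norm{u(z)}\geq\epsilon\}.$$
Since $u$ induces a continuous map on $\T^2$ which vanishes outside $U$, the set $\pr(K)$ is compact. As $\pr\colon\hat U\to U$ is a homeomorphism, $K$ is compact too. Choose a ball containing $K\cup\hat f(K)$, and let $C$ be its diameter. We claim that
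\begin{equation}\label{eq:sublinear}
\|\hat f^n(z)-z\|\leq C+n\epsilon\qquad\text{for all }z\in\R^2,\ n\geq1.
\end{equation}
Points outside $W$ are fixed, so by periodicity we may assume $z\in\hat U$. Then all the points $z_i=\hat f^i(z)$ lie in $\hat U$, and $\norm{z_{i+1}-z_i}<\epsilon$ unless $z_i\in K$. If none of $z_0,\dots,z_{n-1}$ is in $K$, the claim is clear. Otherwise let $z_i$ and $z_j$ be the first and the last of them in $K$. We have $\norm{z_{j+1}-z_i}\leq C$, while each step before $z_i$ or after $z_{j+1}$ is shorter than $\epsilon$. This proves \eqref{eq:sublinear}. As $\epsilon$ was arbitrary, $(\hat f^n-\id)/n$ tends to zero uniformly, and so $\rho(\hat f)=\{(0,0)\}$.\qed

\end{document}
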